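\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathfrak{R}}

\title[Multipliers of bounded quadratic variation]{A Pichorides theorem for multi-parameter multipliers of bounded quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Fourier multiplier whose quadratic variation is uniformly bounded on the dyadic boxes of $\Z^d$ has norm $O((p-1)^{-d})$ on the analytic Hardy space $H^p_A(\T^d)$ as $p\to1^+$. No tensor structure is assumed, and both the exponent and the regularity hypothesis are optimal. We also obtain the sharp bound $\max(p,p')^{3d/2}$ on $L^p$, which was known for multipliers of bounded $q$-variation with $q<2$, and Euclidean versions of both results.
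\end{abstract}

\maketitle

\section{Introduction}

Partition $\Z$ into the blocks $Q_0=\{0\}$ and $Q_{\pm k}=\pm[2^{k-1},2^k)\cap\Z$, $k\in\N$, and for $k\in\Z^d$ put $Q_k=Q_{k_1}\times\dots\times Q_{k_d}$. The $d$-parameter Littlewood--Paley square function is the $\ell^2$-norm of the sequence of Fourier projections onto these boxes.

For $d=1$, J. Bourgain \cite{Bo89} showed that its norm on $L^p(\T)$ is of order $(p-1)^{-3/2}$ as $p\to1^+$, and S. Pichorides \cite{Pi} showed that the order drops to $(p-1)^{-1}$ on the analytic Hardy space $H^p_A(\T)$. In $d$ parameters the orders are $(p-1)^{-3d/2}$, by O. Bakas \cite{Ba}, and $(p-1)^{-d}$, by Bakas, S. Rodr\'iguez-L\'opez and A. Sola \cite{BRS}. The latter is a consequence of the main theorem of \cite{BRS}: if $m_1,\dots,m_d$ are Marcinkiewicz multipliers, that is, bounded sequences of uniformly bounded variation on the blocks, then
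\begin{equation}\label{BRS}
\|T_{m_1}\otimes\dots\otimes T_{m_d}\|_{H^p_A(\T^d)\to L^p(\T^d)}\lesssim(p-1)^{-d}\quad\text{as }p\to1^+.
\end{equation}

Much rougher multipliers are bounded for all $1<p<\infty$. R. Coifman, J. L. Rubio de Francia and S. Semmes \cite{CRS} proved that bounded \emph{quadratic} variation on the blocks suffices, and Q. Xu \cite{Xu} extended this to several parameters. For $q$-variation with $q>2$, boundedness fails near $p=1$. Sharp rates of growth, however, have been available only for $q<2$. T. Tao and J. Wright \cite{TW} obtained the order $\max(p,p')^{3/2}$ on $L^p$ for the atomic class $R_2$ of \cite{CRS}, and recently Bakas and I. Parissis \cite{BP} obtained $\max(p,p')^{3d/2}$ for a $d$-parameter version of that class. These classes contain the multipliers of bounded $q$-variation for $q<2$. At $q=2$ the atomic decomposition is no longer summable, and summing it against the $L^2$ estimate loses a factor $(p-1)^{-1}$ in each variable.

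One may therefore ask whether \eqref{BRS} survives at the critical index $q=2$, and whether it does so without the tensor structure. We show that it does. For a normed space $Y$ and a finitely supported $m\colon\Z\to Y$, let
$$\|m\|_{\V_q(Y)}=\sup_n\|m(n)\|_Y+\sup_{n_0<n_1<\cdots}\Big(\sum_i\|m(n_{i+1})-m(n_i)\|_Y^q\Big)^{1/q}.$$
Set $\V_q^0=\C$ and $\V_q^d=\V_q(\V_q^{d-1})$, a function on $\Z^d$ being regarded as a function of its first variable with values in the functions of the others. For $m\colon\Z^d\to\C$ define
$$[m]_q=\sup_{k\in\Z^d}\|m\chi_{Q_k}\|_{\V_q^d}.$$
Our main result reads as follows.

\begin{thm}\label{main}
Let $d\in\N$ and $1<p\le2$. If $[m]_2<\infty$, then for all $f\in H^p_A(\T^d)$,
$$\|T_mf\|_{L^p(\T^d)}\lesssim_d(p-1)^{-d}\,[m]_2\,\|f\|_{L^p(\T^d)}.$$
\end{thm}

We have $[m]_2\le[m]_q$ for $q\le 2$ and $[m_1\otimes\dots\otimes m_d]_2=\prod_j[m_j]_2$, so Theorem \ref{main} contains \eqref{BRS}. It covers all $d$-parameter Marcinkiewicz multipliers, for which $[m]_1<\infty$. It also covers the multipliers whose mixed differences over disjoint sub-boxes of each $Q_k$ and of its faces are uniformly square summable. To our knowledge it is new even for $d=1$. Quadratic variation cannot be replaced by $\Psi$-variation for any $\Psi(t)=o(t^2)$; see Proposition \ref{optimal}.

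Our second result extends the bounds of \cite{TW} and \cite{BP} to $q=2$.

\begin{thm}\label{Lp}
Let $d\in\N$ and $1<p<\infty$. Then $\|T_m\|_{L^p(\T^d)\to L^p(\T^d)}\lesssim_d\max(p,p')^{3d/2}[m]_2$.
\end{thm}

The proof of \eqref{BRS} in \cite{BRS} interpolates a weak-type inequality from \cite{TW}. We neither use nor prove a weak-type inequality for $q=2$. Instead, we expand $m$ in tent functions by averaging it against the measure that records its quadratic variation, and we estimate the resulting wave packet coefficients by means of a subharmonic function. The coefficients fall into three classes. Each class is controlled in a norm that is respected by multipliers in the other variables, which permits an induction on $d$.

Together with two examples, the theorems determine the order of growth on $H^p_A$ in the whole range of exponents.

\begin{corollary}\label{order}
For every $d\in\N$,
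$$\sup_{[m]_2\le1}\|T_m\|_{H^p_A(\T^d)\to H^p_A(\T^d)}\sim_d\begin{cases}(p-1)^{-d},&1<p\le2,\\ p^{3d/2},&2\le p<\infty.\end{cases}$$
\end{corollary}

Section \ref{prelim} collects notation and classical facts. Theorems \ref{main} and \ref{Lp} are proved in Sections \ref{proof1} and \ref{proof2}, and the examples are given in Section \ref{sharp}. In Section \ref{euclid} we transfer the theorems to $\R^d$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $e_n(x)=e^{2\pi inx}$, $p'=p/(p-1)$ and $\N_0=\N\cup\{0\}$. The operator $T_m$ multiplies Fourier coefficients by $m$, and $M$ is the Hardy--Littlewood maximal operator on $\T$. The distance from $x\in\T$ to $0$ is $\|x\|$. For a family of functions, $\|(g_k)\|_p$ is the $L^p$-norm of $(\sum_k|g_k|^2)^{1/2}$. Implied constants never depend on $p$. A \emph{jump} of a sequence $m$ is an integer $n$ with $m(n)\ne m(n-1)$. By induction on $d$, the $\V^d_2$-norm is submultiplicative and dominates the supremum norm.

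\subsection{Hardy spaces}
The space $H^p_A(\T^d)$ consists of the $f\in L^p(\T^d)$ with spectrum in $\N_0^d$. Analytic trigonometric polynomials are dense in it, so we work with polynomials throughout. Fix a smooth $w$ supported in $(1/4,2)$ with $w=1$ on $[1/2,1]$. Put $w_0=\chi_{\{0\}}$ and $w_k(n)=w(2^{-k}n)$ for $k\in\N$. Then $w_k=1$ on $Q_k$, and $w_k=0$ on $Q_l$ if $|k-l|\ge2$. For $k\in\N_0^d$ let $W_k=T_{w_{k_1}}\otimes\dots\otimes T_{w_{k_d}}$. The following lemma is classical.

\begin{lemma}\label{LP}
Let $1<p\le2$.
\begin{enumerate}
\item[(i)] If $f$ is an analytic polynomial on $\T^d$, then $\|(W_kf)\|_p\lesssim_d\|f\|_p$.
\item[(ii)] If $g_k$ has spectrum in $Q_k$ for finitely many $k\in\Z^d$, then $\|\sum_kg_k\|_p\lesssim_d\|(g_k)\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stein's multiplier theorem \cite{St66}, a bounded sequence $\sigma$ with $\sup_n n|\sigma(n+1)-\sigma(n)|<\infty$ is a multiplier of $H^1_A(\T)$. Hence the operators $\sum_k\varepsilon_kT_{w_k}$, $|\varepsilon_k|\le1$, are uniformly bounded on $H^1_A(\T)$ and on $H^2_A(\T)$. By interpolation \cite[Ch.~XII, (3.9)]{Zy} they are bounded on $H^p_A(\T)$ uniformly in $1\le p\le2$. By Fubini's theorem their tensor products are uniformly bounded on $H^p_A(\T^d)$, and the $d$-fold Khintchine inequality gives (i).

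For (ii), split the sum into boundedly many parts and reflect variables, so that $k\in\N_0^d$ and each $k_j$ has a fixed parity. For products of random signs $\varepsilon_k=\varepsilon^1_{k_1}\cdots\varepsilon^d_{k_d}$, with $k$ in this parity class, we have $\sum_kg_k=(\sum_k\varepsilon_kW_k)(\sum_k\varepsilon_kg_k)$. Thus $\|\sum g_k\|_p\lesssim_d\|\sum\varepsilon_kg_k\|_p$, and it remains to average over the signs.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

Let $\RR_d(p)$ be the least constant such that
\begin{equation}\label{Rbound}
\|(T_{m_k}g_k)\|_p\le\RR_d(p)\,\|(g_k)\|_p
\end{equation}
for all finite families of functions $g_k\in L^p(\T^d)$ and finitely supported $m_k$ with $\|m_k\|_{\V_2^d}\le1$. We put $\RR_0(p)=1$.

\begin{thm}\label{vector}
For $d\in\N$ and $1<p\le2$ one has $\RR_d(p)\lesssim_d(p')^d$.
\end{thm}

If $f$ is an analytic polynomial, then $T_mf=\sum_kT_{m\chi_{Q_k}}W_kf$. So Theorem \ref{main} follows by applying Lemma \ref{LP}(ii), Theorem \ref{vector} and Lemma \ref{LP}(i) in this order. The core of Theorem \ref{vector} is the next statement.

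\begin{proposition}\label{key}
Let $p'\ge6$. If each $m_k$ has at most $2^{p'}$ jumps as a function of its first variable, then \eqref{Rbound} holds with the constant $Cp'\,\RR_{d-1}(p)$, where $C$ is absolute.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{vector}, assuming Proposition \ref{key}]
We use induction on $d$ and the step function approximation of \cite{CRS}. Let $Y=\V_2^{d-1}$ and $\|m\|_{\V_2(Y)}\le1$. Let $v(n)$ be the supremum of $\sum_i\|m(n_{i+1})-m(n_i)\|_Y^2$ over increasing sequences in $(-\infty,n]$. Then $0\le v\le1$, $v$ increases only at jumps of $m$, and
\begin{equation}\label{control}
\|m(n')-m(n)\|_Y^2\le v(n')-v(n)\qquad(n<n').
\end{equation}
For $j\in\N$, on each interval where $\lfloor2^jv\rfloor$ is constant, replace $m$ by one of its values there, choosing the value $0$ on the unbounded intervals. The resulting $m^{[j]}$ is finitely supported, has at most $2^j$ jumps and has $\V_2(Y)$-norm at most $1$. Moreover $|m-m^{[j]}|\le2^{-j/2}$ on $\Z^d$. Put $m^{[0]}=0$ and $J=\lceil p'\rceil$, so that
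$$m_k=\sum_{j\ge0}\big(m_k^{[(j+1)J]}-m_k^{[jJ]}\big).$$

Define $q$ by $q'=(j+3)J$. The $j$-th term has at most $2^{q'}$ jumps. By Proposition \ref{key} and the inductive hypothesis, the corresponding diagonal operator has norm $\lesssim_d((j+3)J)^d$ on $L^q(\ell^2)$. Its norm on $L^2(\ell^2)$ is at most $2\cdot2^{-jJ/2}$. If $1/p=(1-\vartheta)/q+\vartheta/2$, then $\vartheta\ge2(1/p'-1/q')\ge1/J$. By the Riesz--Thorin theorem the norm on $L^p(\ell^2)$ is $\lesssim_d((j+3)J)^d2^{-j/2}$, and we sum over $j$.
\end{proof}

For the rest of this section $N=p'\ge6$, and implied constants are absolute.

\subsection{Decomposition of the multiplier}
Write $\omega(\zeta,\rho)=\{n\in\Z:|n-\zeta|\le\rho\}$. A \emph{tile} is a pair $P=(r,\zeta)$ with $r\in\{1,2,4,\dots\}$ and $\zeta\in r\Z$; we call $r$ its scale. Set
$$\Lambda_P(n)=\Big(1-\frac{|n-\zeta|}r\Big)_+,\qquad\omega_P=\omega(\zeta,2r),\qquad\Gamma_P=\omega(\zeta,9r)\setminus\omega(\zeta,4r).$$
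Given a measure $\mu$ on $\Z$, put $\delta_P=\mu(\Gamma_P)/\mu(\omega(\zeta,9r))$, with $0/0=0$.

\begin{lemma}\label{decomp}
Let $m\colon\Z\to Y$ be non-zero and finitely supported, with at most $2^N$ jumps and $\|m\|_{\V_2(Y)}\le1$. There are a probability measure $\mu$ on $\Z$ with at most $2^N$ atoms, and elements $A_\infty,A_n,A_P\in Y$ of norm at most $2$, such that for all $n\in\Z$,
\begin{gather}
m(n)=A_\infty+\mu(\omega(n,4))^{1/2}A_n+\sum_P\big(\delta_P\,\mu(\Gamma_P)\big)^{1/2}\Lambda_P(n)A_P,\label{expansion}\\
\sum_{P:\,\Lambda_P(n)\ne0}\delta_P\lesssim N.\label{overlap}
\end{gather}
For each $n$ the sums have finitely many non-zero terms.
\end{lemma}

\begin{proof}
Give each jump $n$ the mass $v(n)-v(n-1)+2^{-N}$, and normalise to obtain $\mu$. Before normalisation the total mass is at most $2$. Hence each atom of $\mu$ has mass at least $2^{-N-1}$, and by \eqref{control} the set $m(\omega)$ has diameter at most $(2\mu(\omega))^{1/2}$ for every interval $\omega$.

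Let $\bar m(\omega)$ be the $\mu$-mean of $m$ over $\omega$; if $\mu(\omega)=0$, let it be the constant value of $m$ on $\omega$. Suppose that $\omega=\omega(\zeta,4r)\subseteq\omega'\subseteq\omega(\zeta,9r)$ and $\mu(\omega')>0$. Then
$$\bar m(\omega')-\bar m(\omega)=\frac1{\mu(\omega')}\int_{\omega'\setminus\omega}(m-\bar m(\omega))\,d\mu,$$
so that
\begin{equation}\label{means}
\|\bar m(\omega')-\bar m(\omega)\|_Y\le\sqrt2\,\frac{\mu(\omega')-\mu(\omega)}{\mu(\omega')^{1/2}}\le\sqrt2\,\big(\delta_P\,\mu(\Gamma_P)\big)^{1/2}.
\end{equation}
If $\mu(\omega')=0$, the left-hand side vanishes.

Let $m_{(r)}=\sum_{\zeta\in r\Z}\bar m(\omega(\zeta,4r))\Lambda_{(r,\zeta)}$. For fixed $n$ and all large $r$ we have $m_{(r)}(n)=A_\infty:=\int m\,d\mu$. Hence
$$m=A_\infty+(m-m_{(1)})+\sum_r(m_{(r)}-m_{(2r)}).$$
Here $\|m(n)-m_{(1)}(n)\|_Y\le(2\mu(\omega(n,4)))^{1/2}$. The function $m_{(r)}-m_{(2r)}$ is piecewise linear with nodes in $r\Z$. Its value at a node $\zeta$ is a convex combination of differences $\bar m(\omega(\zeta,4r))-\bar m(\omega(\zeta',8r))$ with $|\zeta-\zeta'|\le r$. So \eqref{means} gives \eqref{expansion}.

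For \eqref{overlap}, put $a(\rho)=\mu(\omega(n,\rho))$. At each scale at most two tiles have $\Lambda_P(n)\ne0$. For these, $\delta_P=0$ if $a(16r)=0$, and $\delta_P\le1-a(2r)/a(16r)$ otherwise. At most three scales have $a(2r)=0<a(16r)$. When $a(2r)>0$ we have $\delta_P\le\log(a(16r)/a(2r))$, and the sum of these logarithms telescopes to at most $3\log2^{N+1}$.
\end{proof}

Let $\D_r$ be the family of dyadic arcs $I\subset\T$ of length $1/(4r)$, and let $x_I$ be the left endpoint of $I$. In a sum over $P$ and $I$ it is understood that $I\in\D_r$, where $r$ is the scale of $P$. Fix a smooth $\psi$ supported in $(-3,3)$ with $\psi=1$ on $[-2,2]$. Put $\psi_P(n)=\psi((n-\zeta)/r)$ and $\Phi_P=\sum_n\Lambda_P(n)e_n$, a modulated Fej\'er kernel. Comparing Fourier coefficients gives the sampling formula
\begin{equation}\label{sampling}
T_{\Lambda_P}g=\sum_{I\in\D_r}|I|\,T_{\psi_P}g(x_I)\,\Phi_P(\cdot-x_I).
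\end{equation}

\subsection{A synthesis estimate}
For a finite family of numbers $c=(c_{k,P,I})$ let
$$a_I=\Big(\sum_{k,P}|c_{k,P,I}|^2\Big)^{1/2},\qquad Sc=\Big(\sum_Ia_I^2\chi_I\Big)^{1/2}.$$
The next lemma is a wave packet form of the reverse Rubio de Francia inequality of Bourgain \cite{Bo85}, which also enters in \cite{BP}. We prove it by the duality argument for tent spaces \cite{CMS}.

\begin{lemma}\label{synth}
Suppose that $\delta_{k,P}\ge0$ and $\sum_{P:\,\Lambda_P(n)\ne0}\delta_{k,P}\le K$ for all $k$ and $n$. Then
$$\Big\|\Big(\sum_{P,I}\delta_{k,P}^{1/2}\,c_{k,P,I}\,|I|\,\Phi_P(\cdot-x_I)\Big)_k\Big\|_p\lesssim K^{1/2}\|Sc\|_p.$$
\end{lemma}

\begin{proof}
Pair with $(f_k)\in L^{p'}(\ell^2)$ and put $F=\sum_k|f_k|^2$. The pairing is at most $\sum_I|I|a_I\alpha_I$, where $\alpha_I^2=\sum_{k,P}\delta_{k,P}|T_{\Lambda_P}f_k(x_I)|^2$. We claim that for every dyadic arc $J$,
\begin{equation}\label{carleson}
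\sum_{I\subseteq J}|I|\alpha_I^2\le C_0K|J|\inf_JMF.
\end{equation}
Since $\sum_{I\in\D_r}|I||T_{\Lambda_P}\phi(x_I)|^2=\|T_{\Lambda_P}\phi\|_2^2$, Plancherel's theorem bounds the contribution of the functions $f_k\chi_{3J}$ by $K\int_{3J}F$.

For the remainder we use
$$\sum_{\zeta\in r\Z}|T_{\Lambda_{(r,\zeta)}}\phi(x)|^2\lesssim r\int_\T\frac{|\phi(y)|^2}{(1+r\|x-y\|)^2}\,dy.$$
Indeed, the left-hand side is the squared $L^2$-norm of the average of $\Phi_{(r,0)}(x-\cdot)\phi$ over translations by multiples of $1/r$. The estimate then follows from $|\Phi_{(r,0)}(y)|\lesssim r(1+r\|y\|)^{-2}$ and the Cauchy--Schwarz inequality. Consequently, the functions $f_k\chi_{\T\setminus3J}$ contribute at most $CK(r|J|)^{-1}\inf_JMF$ to $\alpha_I^2$ when $I\in\D_r$ and $I\subseteq J$. Summing over $r\ge1/(4|J|)$ proves \eqref{carleson}.

By \eqref{carleson} and Chebyshev's inequality, the set
$$E_J=\Big\{x\in J:\sum_{I:\,x\in I\subseteq J}\alpha_I^2\le2C_0K\,MF(x)\Big\}$$
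has measure at least $|J|/2$. Considering the largest $J$ with $x\in E_J$, we see that $\sum_{J:\,x\in E_J}\alpha_J^2\le2C_0K\,MF(x)$. Therefore
$$\sum_J|J|a_J\alpha_J\le2\int_\T\sum_{J:\,x\in E_J}a_J\alpha_J\,dx\lesssim K^{1/2}\int_\T Sc\cdot(MF)^{1/2}.$$
As $p'/2\ge3$, H\"older's inequality and the maximal theorem finish the proof.
\end{proof}

\subsection{Weighted estimates for the coefficients}\label{weighted}
Fix a continuous function $u>0$ on $\T$. For continuous $\phi$ on $\T$, let $V_\phi(x,s)=\mathcal P_s\phi(x)$ be its Poisson extension to the upper half-plane, periodic in $x$; thus $\mathcal P_se_n=e^{-2\pi s|n|}e_n$. Put
$$U=V_u,\qquad b=\frac{s\nabla U}U,\qquad Z_\phi=s\nabla V_\phi-bV_\phi.$$
From the form of the Poisson kernel we have $|b|\lesssim1$, $U(x,s)\sim U(x,s')$ for $s\sim s'$, and
\begin{equation}\label{harnack}
U(x,s)\lesssim(1+|x-y|/s)^2\,U(y,s).
\end{equation}

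The following variant of the classical computation of $\Delta U^p$ (see \cite[Ch.~IV, \S2]{St70}) shows that the part $Z_\phi$ of the gradient obeys a square function estimate with no loss in $N$.

\begin{lemma}\label{bellman}
For every continuous $\phi$ and every $t\ge0$,
$$\int_{2t}^\infty\!\int_\T\big(N|Z_\phi|^2+|bV_\phi|^2\big)U^{p-2}\,\frac{dx\,ds}s\lesssim N\int_\T|\phi(x)|^2U(x,t)^{p-2}\,dx.$$
\end{lemma}

\begin{proof}
Let $H=V_\phi/U$ and $B=|V_\phi|^2U^{p-2}=|H|^2U^p$. Harmonicity gives $U\Delta H=-2\nabla H\cdot\nabla U$, and hence
$$\Delta B=U^{p-2}\Big(2U^2|\nabla H|^2+4(p-1)\operatorname{Re}\big(U\nabla H\cdot\overline H\nabla U\big)+p(p-1)|H|^2|\nabla U|^2\Big).$$
Now $sU\nabla H=Z_\phi$ and $sH\nabla U=bV_\phi$. Using $4(p-1)\alpha\beta\le\alpha^2+4(p-1)^2\beta^2$ and $p\le6/5$, we get
$$s^2\Delta B\ge U^{p-2}\big(|Z_\phi|^2+(p-1)(4-3p)|bV_\phi|^2\big)\gtrsim U^{p-2}\big(|Z_\phi|^2+N^{-1}|bV_\phi|^2\big).$$
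The function $h(s)=\int_\T B(x,s)\,dx$ is bounded, and $h''=\int_\T\Delta B\,dx\ge0$. Hence $\int_t^\infty(s-t)h''(s)\,ds\le h(t)$, and $s-t\ge s/2$ for $s\ge2t$.

It remains to estimate $h(t)$. With $\rho=U(\cdot,t)$, the Cauchy--Schwarz and Jensen inequalities give $|\mathcal P_t\phi|^2\le\mathcal P_t(|\phi|^2\rho^{p-2})(\mathcal P_t\rho)^{2-p}$. Since $\mathcal P_t\rho=U(\cdot,2t)\lesssim\rho$, we obtain $h(t)\lesssim\int|\phi|^2\rho^{p-2}$.
\end{proof}

For a periodic function $X$ on the half-plane and $I\in\D_r$, set
$$\langle X\rangle_{x,s}^2=\frac1s\int_\R\frac{|X(y,s)|^2\,dy}{(1+|x-y|/s)^{6}},\qquad\langle X\rangle_I^2=\int_{2/r}^{4/r}\langle X\rangle_{x_I,s}^2\,\frac{ds}s.$$
Put also $U_I=U(x_I,1/r)$ and $\beta_I=\langle b\rangle_I$. We have $\langle X\rangle_{y,s}\le(1+|x-y|/s)^3\langle X\rangle_{x,s}$. Together with \eqref{harnack} and Fubini's theorem, this gives, for $|\kappa|\le2$,
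\begin{equation}\label{sum}
\sum_{I\in\D_r}|I|\,U_I^\kappa\langle X\rangle_I^2\lesssim\int_{2/r}^{4/r}\!\int_\T|X|^2U^\kappa\,\frac{dx\,ds}s.
\end{equation}
By \eqref{sum} and Lemma \ref{bellman} with $\phi=u$ and $t=0$,
\begin{equation}\label{beta}
\beta_I\lesssim1,\qquad\sum_I|I|\,U_I^p\beta_I^2\lesssim N\int_\T u^p.
\end{equation}

Let $\mu$ be a probability measure on $\Z$, and consider a finite set of tiles, all with $\mu(\Gamma_P)>0$. Call a tile \emph{light} if $\mu(\omega_P)<\gamma N^{-1}\mu(\Gamma_P)$ and \emph{heavy} otherwise. Here $\gamma\in(0,1)$ is an absolute constant, fixed in the next proof. For $P=(r,\zeta)$ write $P\prec P'$ if $\omega(\zeta,9r)\subseteq\omega_{P'}$. The \emph{depth} of a light tile $P$ is the largest $D\ge0$ for which there is a chain $P\prec P_1\prec\dots\prec P_D$ of light tiles. These notions do not depend on $u$.

\begin{lemma}\label{analysis}
Let $g$ be a trigonometric polynomial on $\T$. Put $c_{P,I}=\mu(\Gamma_P)^{1/2}T_{\psi_P}g(x_I)$ and $E=\int_\T|g|^2u^{p-2}$. Then, for every $D\ge0$,
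\begin{gather}
\sum_{P\text{ light of depth }D}\ \sum_I|I|\,U_I^{p-2}|c_{P,I}|^2\lesssim4^{-D}NE,\label{light}\\
\sum_{P\text{ heavy}}\ \sum_I|I|\,U_I^{p-2}\frac{|c_{P,I}|^2}{\beta_I^2+N^{-1}}\lesssim NE.\label{heavy}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi\in\Z$ write $V_\phi^\xi=V_{\phi e_{-\xi}}$. Let $2/r\le s\le4/r$, and let $\sigma$ be a smooth function supported in $\{r\le|\eta|\le12r\}$ with $|\sigma^{(j)}|\lesssim_jr^{-j}$. Dividing $\sigma$ by the symbol $2\pi is\eta\,e^{-2\pi s|\eta|}$ of $s\partial_x\mathcal P_s$ leaves a function of the same kind. Therefore, for any polynomial $\phi$,
\begin{equation}\label{repro}
|T_{\sigma(\cdot-\xi)}\phi(x)|\lesssim\frac1s\int_\R\frac{|s\nabla V_\phi^\xi(y,s)|\,dy}{(1+|x-y|/s)^{10}}\lesssim\langle s\nabla V^\xi_\phi\rangle_{x,s}.
\end{equation}
In particular, this applies to $T_{\psi_P}\phi$ whenever $\xi\in\Gamma_P$.

\emph{Light tiles.} Put $\mathcal N_P(\phi)=\sum_{I\in\D_r}|I|U_I^{p-2}\sup_I|T_{\psi_P}\phi|^2$. A given $\xi$ lies in $\Gamma_P$ for boundedly many tiles of each scale. So \eqref{repro}, \eqref{sum} and Lemma \ref{bellman} give, for $\xi\in\Z$ and $t\ge0$,
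\begin{equation}\label{local}
\sum_{P:\ \xi\in\Gamma_P,\ rt\le1}\mathcal N_P(\phi)\lesssim N\int_\T|\phi(x)|^2U(x,t)^{p-2}\,dx.
\end{equation}
Let $\mathcal E_D$ be the sum of $\mu(\Gamma_P)\mathcal N_P(g)$ over the light tiles of depth $D$. It dominates the left-hand side of \eqref{light}. Integrating \eqref{local} with $t=0$ against $\mu$ gives $\mathcal E_0\lesssim NE$.

Let $P'$ be a light tile of scale $r'$. If $P\prec P'$, then $r\le r'$, $\Gamma_P\subseteq\omega_{P'}$ and $T_{\psi_P}g=T_{\psi_P}T_{\psi_{P'}}g$. Apply \eqref{local} with $\phi=T_{\psi_{P'}}g$ and $t=1/r'$, and integrate over $\xi\in\omega_{P'}$. This yields
$$\sum_{P\prec P'}\mu(\Gamma_P)\mathcal N_P(g)\le CN\mu(\omega_{P'})\mathcal N_{P'}(g)\le C\gamma\,\mu(\Gamma_{P'})\mathcal N_{P'}(g),$$
with $C$ independent of $\gamma$. Each light tile of depth $D+1$ precedes one of depth $D$. Thus $\mathcal E_{D+1}\le\mathcal E_D/4$ once $\gamma\le1/(4C)$, and \eqref{light} follows.

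\emph{Heavy tiles.} Write $V^\xi=V_g^\xi$ and $Z^\xi=Z_{ge_{-\xi}}$. Let $\xi\in\Gamma_P$ and $\xi'\in\omega_P$, so that $2r<|\xi-\xi'|\le11r$, and let $2/r\le s\le4/r$. We first show that
\begin{equation}\label{two}
|V^\xi(y,s)|\lesssim\langle s\nabla V^\xi\rangle_{y,s}+\langle s\nabla V^{\xi'}\rangle_{y,s}.
\end{equation}
With $\varphi(\eta)=\psi(3\eta/r)$ we have the identity
$$e^{-2\pi s|\eta|}=\varphi(\eta)+\Big(\frac{1-\varphi(\eta)\cosh2\pi s\eta}{s\eta}\,s\eta-\frac{\varphi(\eta)\sinh2\pi s\eta}{s\eta}\,s|\eta|\Big)e^{-2\pi s|\eta|}.$$
As functions of $s\eta$, the two fractions are bounded in the Sobolev space $W^{3,2}(\R)$. Their kernels $G$ therefore satisfy $\int|G(y)|^2(1+|y|/s)^6dy\lesssim1/s$. Up to constants, $s\eta e^{-2\pi s|\eta|}$ and $s|\eta|e^{-2\pi s|\eta|}$ are the symbols of the two components of $s\nabla\mathcal P_s$. The Cauchy--Schwarz inequality thus gives
$$|V^\xi(y,s)|\le|T_{\varphi(\cdot-\xi)}g(y)|+C\langle s\nabla V^\xi\rangle_{y,s}.$$
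The function $\varphi(\cdot-\xi)$ is supported at distance between $r$ and $12r$ from $\xi'$. Applying \eqref{repro} with $\xi'$ in place of $\xi$ proves \eqref{two}.

Now insert $s\nabla V^\xi=Z^\xi+bV^\xi$ into the first inequality of \eqref{repro}, and estimate $V^\xi$ by \eqref{two}. Moving the centre of the averages from $y$ to $x$ costs a factor $(1+|x-y|/s)^3$, which the kernel absorbs. We find that
$$|T_{\psi_P}g(x)|\lesssim\langle Z^\xi\rangle_{x,s}+\langle b\rangle_{x,s}\big(\langle s\nabla V^\xi\rangle_{x,s}+\langle s\nabla V^{\xi'}\rangle_{x,s}\big).$$
Next use $|s\nabla V^\xi|\le|Z^\xi|+|bV_{|g|}|$, the same bound for $\xi'$, and $|b|\lesssim1$. Averaging over $s$ and applying the Cauchy--Schwarz inequality, we obtain
$$|T_{\psi_P}g(x_I)|\lesssim\langle Z^\xi\rangle_I+\beta_I\langle Z^{\xi'}\rangle_I+\beta_I\langle bV_{|g|}\rangle_I.$$
Square this and take $\mu$-averages over $\xi\in\Gamma_P$ and $\xi'\in\omega_P$. Since $P$ is heavy, $\mu(\Gamma_P)\lesssim N\mu(\omega_P)$, and so
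$$\frac{|c_{P,I}|^2}{\beta_I^2+N^{-1}}\lesssim N\int_{\Gamma_P\cup\omega_P}\langle Z^\xi\rangle_I^2\,d\mu(\xi)+\mu(\Gamma_P)\langle bV_{|g|}\rangle_I^2.$$
At each scale the sets $\Gamma_P\cup\omega_P$ have bounded overlap. Hence \eqref{heavy} follows from \eqref{sum} and Lemma \ref{bellman}, applied with $t=0$ to $\phi=ge_{-\xi}$ and to $\phi=|g|$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write points of $\T^d$ as $(x,z)\in\T\times\T^{d-1}$, and let $\RR=\RR_{d-1}(p)$. We may assume that the $g_k$ are polynomials and that the $m_k$ are non-zero. Put $u=\epsilon+(\sum_k|g_k|^2)^{1/2}$ with $\epsilon>0$. It suffices to prove $\|(T_{m_k}g_k)\|_p\lesssim N\RR\|u\|_p$.

Apply Lemma \ref{decomp} to each $m_k$, with $Y=\V_2^{d-1}$. This gives measures $\mu_k$, numbers $\delta_{k,P}$, and multipliers $A_{k,\infty}$, $A_{k,n}$, $A_{k,P}$ in the variable $z$, which we identify with the corresponding operators. The first term of \eqref{expansion} contributes at most $2\RR\|u\|_p$.

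For the second term, let $\widehat g_k(n,z)$ denote the Fourier coefficients in $x$. Bound the $L^p$-norm in $x$ by the $L^2$-norm, and apply Plancherel's theorem and the definition of $\RR$. The contribution is then at most $2\RR$ times the $L^p(dz)$-norm of
$$\Big(\sum_{k,n}\mu_k(\omega(n,4))|\widehat g_k(n,z)|^2\Big)^{1/2}\le3\Big(\sum_k\|g_k(\cdot,z)\|_1^2\Big)^{1/2}\le3\int_\T u(x,z)\,dx,$$
and so it is at most $6\RR\|u\|_p$.

For each $k$ retain the finitely many tiles for which $\mu_k(\Gamma_P)>0$ and $T_{\Lambda_P}g_k\ne0$, and classify them with respect to $\mu_k$. By \eqref{sampling}, the third term of \eqref{expansion} produces the family $\Sigma c$, where
\begin{gather*}
c_{k,P,I}(z)=\mu_k(\Gamma_P)^{1/2}\,T_{\psi_P}[g_k(\cdot,z)](x_I),\\
(\Sigma c)_k(x,z)=\sum_{P,I}\delta_{k,P}^{1/2}\,|I|\,\Phi_P(x-x_I)\,(A_{k,P}c_{k,P,I})(z).
\end{gather*}
Let $c'$ be any family of functions $c'_{k,P,I}\in L^p(\T^{d-1})$. Suppose that, for all $k$ and $n$, the sum of $\delta_{k,P}$ over the tiles occurring in $c'$ with $\Lambda_P(n)\ne0$ is at most $K$. Using Lemma \ref{synth} for fixed $z$, and then the definition of $\RR$ for fixed $x$, we get
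\begin{equation}\label{step}
\|\Sigma c'\|_p\lesssim K^{1/2}\,\RR\,\|Sc'\|_{L^p(\T^d)}.
\end{equation}

For each $z$, define $U_I(z)$ and $\beta_I(z)$ as in Subsection \ref{weighted}, from the weight $u(\cdot,z)$. Note that $\sum_k\int|g_k|^2u^{p-2}dx\le\int u^pdx$. For $x\in I$ we have $U_I\lesssim Mu(x)$, and $\|Mu\|_{L^p(\T)}\lesssim N\|u\|_{L^p(\T)}$. Hence, for fixed $z$, H\"older's inequality gives
\begin{equation}\label{convert}
\|Sc'\|_{L^p(\T)}\lesssim N^{1/2}\|u\|_{L^p(\T)}^{1-p/2}\Big(\sum_{k,P,I}|I|\,U_I^{p-2}|c'_{k,P,I}|^2\Big)^{1/2}.
\end{equation}
We split $c$ into three parts.

\emph{Light tiles.} Let $c'$ consist of the coefficients with $P$ light of depth $D$. If $\Lambda_P(n)\Lambda_{P'}(n)\ne0$ and the scales satisfy $16r\le r'$, then $P\prec P'$, so the two depths differ. We may therefore take $K=8$. By \eqref{light} and \eqref{convert}, $\|Sc'\|_p\lesssim2^{-D}N\|u\|_p$. Summing \eqref{step} over $D$ gives the bound $CN\RR\|u\|_p$.

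\emph{Heavy tiles and $\beta_I(z)^2\le1/N$.} For the corresponding part $c'$, the last sum in \eqref{convert} is $\lesssim\int u^pdx$ by \eqref{heavy}. So $\|Sc'\|_p\lesssim N^{1/2}\|u\|_p$. By \eqref{overlap} we may take $K\lesssim N$, and \eqref{step} again gives $CN\RR\|u\|_p$.

\emph{Heavy tiles and $\beta_I(z)^2>1/N$.} Write this part as $c'=\sum_rc^r$ according to the scale. A heavy tile of scale $r$ yields two atoms of $\mu_k$ at a distance in $(2r,11r]$. Hence, for each $k$, at most $3\cdot4^N$ scales occur. Since $(3\cdot4^N)^{1/p'}\le5$, H\"older's inequality gives
$$|(\Sigma c')_k|\le5\Big(\sum_r|(\Sigma c^r)_k|^p\Big)^{1/p}.$$
As $p\le2$, Minkowski's inequality and \eqref{step} with $K=2$ imply
$$\|\Sigma c'\|_p\le5\Big(\sum_r\|\Sigma c^r\|_p^p\Big)^{1/p}\lesssim\RR\Big(\int_{\T^{d-1}}\sum_I|I|\,a_I(z)^p\,dz\Big)^{1/p},$$
where $a_I^2=\sum_{k,P}|c'_{k,P,I}|^2$. For fixed $z$, summing over the arcs with $\beta_I^2>1/N$, we get from H\"older's inequality, \eqref{heavy} and \eqref{beta} that
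$$\sum_I|I|a_I^p\le\Big(\sum_I|I|U_I^{p-2}\frac{a_I^2}{\beta_I^2}\Big)^{p/2}\Big(\sum_I|I|U_I^p\beta_I^{2p/(2-p)}\Big)^{1-p/2}\lesssim N\int_\T u^p\,dx.$$
This part thus contributes at most $CN^{1/p}\RR\|u\|_p$. The proofs of Proposition \ref{key} and Theorem \ref{main} are complete.\qed

\section{Proof of Theorem \ref{Lp}}\label{proof2}

By duality we may assume $p\ge2$. Let $\sigma_k$ be supported in $Q_k$. The adjoint of $f\mapsto(T_{\sigma_k}f)$ is $(g_k)\mapsto\sum_kT_{\overline{\sigma_k}}g_k$, so Lemma \ref{LP}(ii) and Theorem \ref{vector} give
\begin{equation}\label{dual}
\|(T_{\sigma_k}f)\|_p\lesssim_dp^d\sup_k\|\sigma_k\|_{\V_2^d}\,\|f\|_p.
\end{equation}
As in \cite{BCPV, BP}, the remaining factor $p^{d/2}$ comes from the Chang--Wilson--Wolff inequality \cite{CWW}. We use it in the following form. Let $D_0$ be the mean on $\T$, and let $D_j$, $j\ge1$, be the dyadic martingale differences. Then $\|F\|_p\lesssim p^{1/2}\|(D_jF)\|_p$ for Hilbert space valued $F$ and $p\ge2$. For $p\ge3$ this is contained in \cite{Wa}, and for $2\le p\le3$ it is Burkholder's inequality. Iteration gives the $d$-parameter inequality with the constant $C^dp^{d/2}$.

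For $\theta\in\T$ put $\kappa_{j,\theta}(n)=D_j[e_n(\cdot-\theta)](\theta)$. For $j\in\N_0^d$ and $\theta\in\T^d$ let $\kappa_{j,\theta}$ be the tensor product of these sequences. Then $D_j[F(x+\cdot)](\theta)=T_{\kappa_{j,\theta}}F(x+\theta)$. Applying the martingale inequality to $F(x+\cdot)$ and integrating in $x$, we obtain
\begin{equation}\label{cww}
\|F\|_p\lesssim_dp^{d/2}\sup_\theta\|(T_{\kappa_{j,\theta}}F)_j\|_p.
\end{equation}

In one variable, $\kappa_{0,\theta}=\chi_{\{0\}}$. For $j\ge1$ we have $\kappa_{j,\theta}(n)=\int e_n(y)h(y)\,dy$, where $h$ is the difference of the normalised indicators of two intervals containing $0$, of lengths $2^{-j}$ and $2^{1-j}$. Hence, for real $n\neq0$,
$$|\kappa_{j,\theta}(n)|\lesssim\min(2^{-j}|n|,2^j/|n|),\qquad|\kappa_{j,\theta}'(n)|\lesssim1/|n|.$$
On $Q_k$ the sequence $\kappa_{j,\theta}$ therefore has size $O(2^{-|j-|k||})$ and total variation $O(1)$. It follows that $\|\kappa_{j,\theta}\chi_{Q_k}\|_{\V_2^1}\lesssim2^{-|j-|k||/2}$.

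Take $F=T_mf=\sum_kT_{m\chi_{Q_k}}f$ in \eqref{cww}. Write $j=|k|+l$, where $|k|=(|k_1|,\dots,|k_d|)$ and $l\in\Z^d$, and put $\kappa_{j,\theta}=0$ for $j\notin\N_0^d$. Given $j$ and $l$, there are at most $2^d$ choices of $k$. By \eqref{dual} and submultiplicativity,
\begin{align*}
\|(T_{\kappa_{j,\theta}}T_mf)_j\|_p&\lesssim_d\sum_{l\in\Z^d}\big\|(T_{\kappa_{|k|+l,\theta}\,m\chi_{Q_k}}f)_k\big\|_p\\
&\lesssim_dp^d\,[m]_2\,\|f\|_p\sum_{l\in\Z^d}2^{-(|l_1|+\dots+|l_d|)/2}.
\end{align*}
Together with \eqref{cww}, this proves Theorem \ref{Lp}.\qed

\section{Sharpness}\label{sharp}

We use the analytic polynomials $f_k=\sum_nw_k(n)e_n$. They satisfy $\|f_k\|_1\lesssim1$ and $\|f_k\|_\infty\lesssim2^k$, and so $\|f_k\|_p\lesssim2^{k/p'}$.

\subsection{Proof of Corollary \ref{order}}
The upper bounds are Theorems \ref{main} and \ref{Lp}. By taking tensor products, it suffices to prove the lower bounds for $d=1$.

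Let $p\le2$, $m=\sum_{k\text{ even}}\chi_{Q_k}$ and $k=2\lceil p'\rceil$. Then $\|f_k\|_p\lesssim1$, while $T_mf_k$ is a modulated Dirichlet kernel with $L^1$-norm $\gtrsim k$. Thus $\|T_m\|_{H^p_A\to H^p_A}\gtrsim(p-1)^{-1}$.

Let $p\ge2$ and $N=\lceil p\rceil$. We use a Rudin--Shapiro recursion, as in \cite{Fo}. Put $F_0=0$, $G_0=1$ and
$$F_j=F_{j-1}+N^{-1/2}e_{4^j}G_{j-1},\qquad G_j=G_{j-1}-N^{-1/2}e_{-4^j}F_{j-1}.$$
By induction, $|F_j|^2+|G_j|^2=(1+1/N)^j$, the spectra of $F_j$ and $G_j$ lie in $[1,4^j]$ and $(-4^j,0]$ respectively, and $\widehat{G_j}(0)=1$. Hence $|F_N|\le2$ and $\widehat{F_N}(4^j)=N^{-1/2}$ for $1\le j\le N$. With $L=2^{N+2}$, set
$$f(x)=F_N(Lx)\sum_{0<|n|\le2^N}\frac{e_n(x)}n,\qquad m=\sum_{j=1}^N\chi_{(4^jL,\,4^jL+2^N]}.$$
Then $f$ is analytic, $\|f\|_\infty\lesssim1$ and $[m]_2\lesssim1$. Moreover,
$$T_mf(0)=N^{1/2}\sum_{n=1}^{2^N}\frac1n\gtrsim N^{3/2}.$$
Since $T_mf$ has degree at most $2^{3N+3}$, Nikolskii's inequality gives $\|T_mf\|_p\gtrsim p^{3/2}$.\qed

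By duality, the last example also shows that Theorem \ref{Lp} is sharp as $p\to1^+$.

\subsection{The regularity hypothesis}

\begin{proposition}\label{optimal}
Let $\Psi\colon[0,\infty)\to[0,\infty)$ satisfy $\Psi(0)=0$ and $\liminf_{t\to0^+}\Psi(t)/t^2=0$. There is a bounded sequence $m$ such that $\sum_i\Psi(|m(n_{i+1})-m(n_i)|)\le1$ for every increasing sequence $(n_i)$ contained in a single block $Q_k$, and
$$\limsup_{p\to1^+}\,(p-1)\|T_m\|_{H^p_A(\T)\to H^p_A(\T)}=\infty.$$
\end{proposition}

\begin{proof}
Choose $t_\nu\to0$ and powers of two $L_\nu$ with $L_\nu\Psi(t_\nu)\le1$ and $L_\nu t_\nu^2\to\infty$. Choose even integers $k_1<k_2<\cdots$ with $2^{k_\nu/2}\ge4L_\nu$. Split $Q_{k_\nu}$ into $L_\nu$ equal intervals, let $m=\pm t_\nu/2$ on each of them, and let $m=0$ on all other blocks. The variation condition then holds.

Each of these intervals has at least $2^{k_\nu/2}$ elements, so its Dirichlet kernel has $L^1$-norm $\gtrsim k_\nu$. By Khintchine's inequality the signs can be chosen so that $\|T_mf_{k_\nu}\|_1\gtrsim t_\nu L_\nu^{1/2}k_\nu$. For $p'=k_\nu$ we have $\|f_{k_\nu}\|_p\lesssim1$, and the claim follows.
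\end{proof}

Taking the tensor product with $d-1$ copies of $\sum_{k\text{ even}}\chi_{Q_k}$, we see that Theorem \ref{main} fails as soon as its hypothesis is weakened in this way in one variable.

\section{Euclidean variants of Theorems \ref{main} and \ref{Lp}}\label{euclid}

For $m\colon\R^d\to\C$ define $[m]_2$ as before, using increasing sequences of real numbers and the boxes $\prod_j\pm[2^{k_j-1},2^{k_j})$, $k\in\Z^d$. Let $H^p_A(\R^d)$ be the space of functions in $L^p(\R^d)$ with spectrum in $[0,\infty)^d$.

\begin{thm}
Let $d\in\N$ and $[m]_2<\infty$. Then
\begin{align*}
\|T_m\|_{H^p_A(\R^d)\to L^p(\R^d)}&\lesssim_d(p-1)^{-d}\,[m]_2&&(1<p\le2),\\
\|T_m\|_{L^p(\R^d)\to L^p(\R^d)}&\lesssim_d\max(p,p')^{3d/2}\,[m]_2&&(1<p<\infty).
\end{align*}
\end{thm}

\begin{proof}
Set $m=0$ on the coordinate hyperplanes. The approximation in the proof of Theorem \ref{vector}, applied in one variable at a time, shows that on each box $m$ is a uniform limit of step functions. So $m$ is Riemann integrable there.

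By density we may assume that $\widehat f$ is smooth and compactly supported away from the coordinate hyperplanes, and in the first case that it is supported in $(0,\infty)^d$. Let $\epsilon$ tend to $0$ through powers of two. The sequence $m(\epsilon\,\cdot)$ on $\Z^d$ satisfies $[m(\epsilon\,\cdot)]_2\le[m]_2$. Apply Theorem \ref{main} or Theorem \ref{Lp}, rescaled to the period $1/\epsilon$, to
$$f_\epsilon(x)=\epsilon^d\sum_{n\in\Z^d}\widehat f(\epsilon n)e^{2\pi i\epsilon n\cdot x}=\sum_{l\in\Z^d}f(x+l/\epsilon).$$
The $L^p$-norm of $f_\epsilon$ over $[-1/(2\epsilon),1/(2\epsilon)]^d$ tends to $\|f\|_p$. The image of $f_\epsilon$ is a Riemann sum converging to $T_mf(x)$ at every $x$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
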